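\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\str}{\mathbf}
\newcommand{\demph}[1]{\textbf{#1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\SP}{\#\mathcal P}
\newcommand{\FP}{\mathcal{FP}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\St}{\mathsf S}
\newcommand{\Res}{\mathsf R}
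\newcommand{\Du}{\mathcal K}

\title{Counting on Banach spaces\\and the complexity of the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the computational complexity of the incompressible Navier--Stokes equations in two and three dimensions, on a polynomial-time computable Lipschitz domain with no-slip walls and on the torus.
The solution operator is polynomial-time equivalent to counting.
As long as the solution stays regular, $n$ digits of it can be computed with a $\SP$ oracle in time polynomial in $n$, in the size of the data and in the Reynolds number.
If the Reynolds number is written in binary instead, the problem on the three-dimensional torus is $\PSPACE$-hard.

The upper bound rests on two general results.
The first reduces a smoothing polynomial equation on a represented Banach space to polynomially many unknowns and recovers all other coordinates by counting.
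The second places the finite element method in second-order complexity theory.
It shows that counting solves coercive second-order Dirichlet problems with bounded measurable coefficients, as well as the stationary and time-dependent Stokes problems.
\end{abstract}

\tableofcontents

\section{Introduction}

Real complexity theory asks how many steps a Turing machine needs to produce $n$ correct binary digits of the solution to a problem from analysis.
Its classical results match the operations of calculus with classes from discrete complexity theory.
Maximization corresponds to $\mathcal{NP}$ and integration to the counting class $\SP$ \cite{Fri84,Ko91}.
Ordinary differential equations with a Lipschitz continuous right-hand side are $\PSPACE$-complete \cite{Kaw10}.
They remain hard for the whole counting hierarchy under any finite order of differentiability \cite{KORZ14}.
The second-order representations of Kawamura and Cook \cite{KC12} turn results of this kind into statements about the operators themselves.

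Partial differential equations live on a larger variety of spaces.
Schr\"oder and Steinberg \cite{SS17} showed how a Schauder basis of a Banach space leads to a representation that is suitable for complexity theory.
They name a treatment of finite element methods in this framework as their long-term goal.

The exact classifications of partial differential equations that we know of concern linear equations.
Poisson's equation on a ball corresponds to $\SP$ \cite{KSZ17}, and there are similar results for the Laplace and the diffusion equation \cite{BBK22}.
These rely on explicit solution formulas.
For evolution equations, Koswara, Pogudin, Selivanova and Ziegler \cite{KPSZ23} obtain the bound $\SP$ when the coefficients are constant and $\PSPACE$ when they vary.
Bacho, Selivanova and Ziegler \cite{BSZ26} ask what happens for generalized solutions.
Much less is known about nonlinear equations.
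Pour-El and Richards \cite{PR89} posed the computability of the Navier--Stokes equations as an open problem.
Sun, Zhong and Ziegler \cite{SZZ19} proved computability on a square, locally in time and without a bound on the resources.

The usual methods do not suggest a good bound.
A discretization with error $2^{-n}$ has exponentially many unknowns and takes exponentially many nonlinear steps.
Picard iteration nests a number of integrations that grows with $n$, and each integration may climb a level of the counting hierarchy.
The results on ordinary differential equations show that nonlinearity can really have this effect.
This paper proves that for the Navier--Stokes equations it does not.
They are exactly as hard as computing an integral.

\subsection{The content of this paper}

The main result is Theorem~\ref{thm:ns}. It concerns the problem
\begin{equation}\tag{NS}\label{eq:ns}
\partial_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla p=f,\qquad \dv u=0,\qquad u|_{\partial\Omega}=0,\qquad u(0)=u_0
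\end{equation}
in dimension two or three.
Suppose that the input consists of $\nu$, $u_0$, $f$ and an integer $R$ in unary that bounds $\nu$, $1/\nu$, $\log_2\norm{u_0}_{H^1}$ and the $L^4$-norm of the velocity.
Then computing $u$ is polynomial-time equivalent to counting.
No smallness is assumed of the data or of the time interval, and neither the force nor the boundary has to be smooth.
In particular, regular solutions with polynomial-time computable data are always polynomial-time computable if and only if $\FP=\SP$.

Section~\ref{sec:counting} introduces the elements of a Banach space whose coordinates are exponentially long sums of polynomial-time computable numbers.
We keep track of such sums, and not only of oracle computations, because they can be multiplied and added up again without climbing the counting hierarchy.

Section~\ref{sec:poly} treats equations $u=a+G(u)$, where $G$ is a polynomial map whose values are well approximated by finite-dimensional subspaces.
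Theorem~\ref{thm:reduction} splits the unknown into polynomially many low modes and a remainder.
The remainder is a rapidly convergent power series in the low modes and the data, and a truncation of this series is a single sum.
For evolution equations the low modes can be found one time step after another (Theorem~\ref{thm:causal}).
For stationary equations, the solutions computable with a $\SP$ oracle are dense among all solutions (Theorem~\ref{thm:dense}).

Section~\ref{sec:fem} is about finite elements.
A multilevel iteration solves a Galerkin system of exponential size in polynomially many steps, so its result is again a single sum.
We deduce a Lax--Milgram theorem for measurable coefficients (Theorem~\ref{thm:lm}), the same bound for diffusion equations with such coefficients (Corollary~\ref{cor:heat}), and the bound for the Stokes semigroup (Theorem~\ref{thm:stokes}).

Section~\ref{sec:ns} combines the two parts and proves the lower bounds.
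Theorem~\ref{thm:pspace} shows that the polynomial dependence on $R$ cannot be replaced by a polynomial dependence on $\log R$, unless $\mathcal P^{\SP}=\PSPACE$.

Several of the ideas have a history in other fields.
The splitting is a Lyapunov--Schmidt reduction.
In fluid dynamics it goes back to the determining modes of Foias and Prodi \cite{FP67}, and our map from low to high modes is a relative of the one in \cite{FJKT12}.
Le Jan and Sznitman \cite{LS97} expand small solutions of \eqref{eq:ns} over trees.
The calculus of exponentially long sums is due to Valiant \cite{Val79} and to Fenner, Fortnow and Kurtz \cite{FFK94}.
The multilevel preconditioner is that of Bramble, Pasciak and Xu \cite{BPX90}, which Deiml and Peterseim \cite{DP24} use in a quantum algorithm for finite elements.
Further sources are named where they are used.

\subsection{Notational conventions}

Let $\Sigma=\{\texttt0,\texttt1\}$. Strings are denoted by $\str a,\str b$.
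Names are length-monotone string functions $\varphi$, with length $|\varphi|(n)=|\varphi(\texttt1^n)|$.
Polynomial time refers to second-order polynomials, see \cite{KC12,SS17}.
Precisions, levels and numbers of iterations are written in unary.

We work relative to a set of names, called \demph{instances}, on which all objects may depend.
A quantity is \demph{polynomial} if it is bounded by a second-order polynomial in $|\varphi|$ and the lengths of its other arguments.
Such a bound can be evaluated in polynomial time.
We write $2^{\poly}$ for two raised to a polynomial quantity.
A string can be made a part of the instance by pairing.
Hence each result also applies to families indexed by strings, which we indicate by the word \demph{uniformly}.
Machines are clocked, so these strings may be restricted by an arbitrary promise.
The case of a single polynomial-time computable instance is called \demph{non-uniform}.

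The torus is $\TT^d=(\RR/\ZZ)^d$.
Function spaces are real and taken over $\TT^d$ unless a domain is specified.
Their elements may have any fixed number of components.
We write $\norm\cdot_p$ for the norm of $L^p$ and $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2$.
The letter $C$ stands for constants that do not depend on the instance.

\section{Counting in represented Banach spaces}\label{sec:counting}

\subsection{Counting arrays}

An \demph{array} is a family $c(\str a)$ of real numbers indexed by strings.
It is polynomial-time computable if $c(\str a)$ can be approximated to within $2^{-n}$ in polynomial time.

\begin{definition}
An array $c$ is a \demph{counting array} if there are a polynomial-time oracle machine $M^?$ with dyadic outputs and a second-order polynomial $p=p(|\varphi|,|\str a|+n)$ such that for all instances $\varphi$ and all $\str a$ and $n$
\[ \Big|c(\str a)-\sum\nolimits_{\str b\in\Sigma^p}M^\varphi(\str a,n,\str b)\Big|\le2^{-n}. \]
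\end{definition}

Polynomial-time computable arrays are counting arrays.
The class is closed under polynomial-time substitutions and case distinctions.
Setting $n=0$ shows that $|c(\str a)|\le2^{\poly}$.
The next lemma is the real version of the closure properties of $\mathrm{GapP}$ \cite{FFK94}.

\begin{lemma}[Closure]\label{lem:closure}
If $c$ is a counting array, then so are
\begin{itemize}
\item[(s)] the \underline{s}ums $(\str a,m)\mapsto\sum_{\str b\in\Sigma^m}c(\str a,\str b)$,
\item[(p)] the \underline{p}roducts $(\str a,m)\mapsto\prod_{i=1}^mc(\str a,i)$,
\item[(l)] any \underline{l}imit $c'$ with $|c'(\str a)-c(\str a,n)|\le2^{-n}$ for all $n$.
\end{itemize}
\end{lemma}

\begin{proof}
Summation variables can be padded to a common length, with incorrectly padded strings contributing zero.
For (s), approximate each summand to within $2^{-n-m}$ and concatenate the summation variables.
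For (p), let $2^q$ bound the factors, with $q$ polynomial.
Approximating each factor to within $2^{-n-m(q+2)}$ changes the product by at most $2^{-n}$.
By distributivity, the product of the $m$ approximating sums is one sum over $m$-tuples of strings.
For (l), approximate $c(\str a,n+1)$ to within $2^{-n-1}$.
\end{proof}

The \demph{counting operator} $\#$ sends a predicate $\psi$ on pairs of strings to the function
\[ (\#\psi)(\str a):=\text{the number of }\str b\in\Sigma^{|\str a|}\text{ with }\psi(\str a,\str b)=1. \]
We compare operators by the polynomial-time Weihrauch reductions of \cite{KC12}.

\begin{definition}
A map between represented spaces \demph{reduces to counting} if there are polynomial-time computable functionals $F_1,F_2$ such that $F_2(\varphi,\#F_1(\varphi))$ is a name of its value whenever $\varphi$ is a name of its argument.
It is \demph{equivalent to counting} if also $\#$ reduces to it in the same sense.
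\end{definition}

If $\varphi$ is polynomial-time computable, then $\#F_1(\varphi)$ belongs to $\SP$, and the value has a name in $\FP^{\SP}$.

The functional $F_2$ can evaluate any finite collection of counting arrays at adaptively chosen arguments.
Indeed, after multiplication by a common power of two the outputs of $M^?$ are integers of polynomial length.
The sum of the positive ones is the number of pairs $(\str b,j)$ with $0\le j<M^\varphi(\str a,n,\str b)$, and the negative ones are treated likewise.
After padding, both numbers are values of $\#\psi$ for one polynomial-time predicate $\psi=F_1(\varphi)$.

\subsection{Resolutions}

We use a variant of the representations from \cite{SS17} in which each level of approximation has its own basis.

\begin{definition}
A \demph{resolution} of a Banach space $X$ consists of finite-dimensional subspaces $X_0\subseteq X_1\subseteq\dots$ with dense union, bases $(e_{m,i})_{i\in I_m}$ of $X_m$, and projections
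\[ Q_mx=\sum\nolimits_{i\in I_m}e^*_{m,i}(x)\,e_{m,i} \]
of norm one onto $X_m$.
We require that the $I_m$ are uniformly polynomial-time decidable sets of strings of length $O(m+1)$, that $e_{m,i}$ and $e_{m,i}^*$ have norm $2^{O(m+1)}$, and that the array $e^*_{m,i}(e_{l,j})$ is polynomial-time computable.

The numbers $e^*_{m,i}(x)$ are the \demph{coordinates} of $x$.
A function $\mu$ is a \demph{rate} of $x$ if $\norm{x-Q_mx}\le2^{-n}$ for all $m\ge\mu(n)$.
A \demph{name} of $x$ returns a $2^{-n}$-approximation of $e^*_{m,i}(x)$ on input $(m,i,n)$, and its length is a rate of $x$.
\end{definition}

\begin{example}
On $L^2$ and $L^4$ let $Q_m$ take averages over the dyadic cubes of side $2^{-m}$, and use the indicator functions of these cubes, in each component, as the basis.

If $Y$ has a resolution $(Q^Y_m)$, then so does $C([0,1];Y)$.
Here $Q_mv$ is the piecewise linear interpolant of the values $Q_m^Yv(i2^{-m})$, and the basis consists of the products of hat functions with basis vectors of $Y$.
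\end{example}

On $C([0,1])$ and $L^p([0,1])$ these constructions give the representations of \cite{KC12} and \cite{Ste17} up to polynomial-time equivalence, cf.\ \cite{SS17,BSZ26}.

\begin{definition}
An element $x\in X$, depending on the instance, is a \demph{counting element} if it has a polynomial rate and its coordinates form a counting array.
\end{definition}

The non-uniform case in $L^2(\TT)$ is essentially step-computability in $\SP$ as defined in \cite{BSZ26}.
An element whose name is part of the instance is a counting element.
So is a continuous function, regarded as an element of $L^p$ or $C([0,1];L^p)$, that is given by point values and a modulus of continuity as in \cite{KC12}.
Its averages are limits of Riemann sums.

\begin{lemma}\label{lem:elements}
Counting elements have norm at most $2^{\poly}$, and the $e_{m,i}$ are uniformly counting elements.
If $c$ is a counting array and the $x_{\str b}$ are uniformly counting elements, then $\sum_{\str b\in\Sigma^m}c(\str b)x_{\str b}$ is a counting element, uniformly in $m$.
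If the $x_n$ are uniformly counting elements and $\norm{x-x_n}\le2^{-n}$, then $x$ is a counting element.
\end{lemma}

\begin{proof}
The norm is at most $1+\norm{Q_{\mu(0)}x}$.
The statements about coordinates follow from Lemma~\ref{lem:closure} and the bound on $e^*_{m,i}$.
A common rate $\mu$ of the $x_{\str b}$ gives the rate $\mu(n+m+q)$ of the sum if $|c|\le2^q$.
For the limit use $\norm{x-Q_mx}\le2\norm{x-x_n}+\norm{x_n-Q_mx_n}$.
\end{proof}

Consequently, let a multilinear map have norm at most $2^{\poly}$ and send tuples of basis vectors of a common level uniformly to counting elements.
Then it sends all tuples of counting elements to counting elements: replace each argument $x$ by $Q_mx$, expand, and pass to the limit.

\section{Polynomial equations}\label{sec:poly}

Let $X$ be a Banach space with a resolution.
This section considers the equation
\begin{equation}\tag{E}\label{eq:E}
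u=a+G(u),\qquad G(v)=\sum\nolimits_{r=1}^DB_r(v,\dots,v).
\end{equation}
The degree $D$ is fixed, each $B_r\colon X^r\to X$ is $r$-linear, and $a$ is a counting element.
Throughout, $G$ is assumed to have the following property.

\begin{definition}\label{def:smoothing}
The map $G$ is \demph{smoothing} if the $B_r(e_{m,i_1},\dots,e_{m,i_r})$ are uniformly counting elements and there are a constant $\alpha\in(0,1]$ and a polynomial quantity $\beta\ge1$ such that for all $r$ and $m$
\[ \norm{B_r}\le\beta\qquad\text{and}\qquad\norm{(I-Q_m)B_r}\le\beta2^{-\alpha m}. \]
\end{definition}

\subsection{Reduction to finite dimension}

Let $R\ge1$ be polynomial, and set $R_1:=R+D\beta R^D$ and $\rho:=3R_1$.
If $u$ solves \eqref{eq:E} and $\norm u\le R$, then $G(u)$ and $a$ have norm at most $R_1$.

\begin{definition}
Let $2^k$ be polynomial.
A linear map $P\colon X\to X_k$ is a \demph{low-mode operator} if $\norm P\le1$, if it sends counting elements uniformly to counting elements, and if
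\[ \norm{(I-P)B_r}\le\frac1{4D^2(2\rho)^{D-1}}\qquad\text{for }r=1,\dots,D. \]
\end{definition}

For instance, $Q_k$ is a low-mode operator for some $k=O(\log(2\beta R))$.
The dimension of $X_k$ is $2^{O(k+1)}$ and thus polynomial.
So a polynomial-time machine can write down a \demph{dyadic} element of $X_k$, that is, one with dyadic coefficients.

\begin{theorem}[Reduction to finite dimension]\label{thm:reduction}
Let $\norm a\le R_1$, let $P$ be a low-mode operator, and set $Z:=\{z\in X_k\mid\norm z\le2R_1\}$.
For $z\in Z$ the equation
\begin{equation}\label{eq:high}
v=a+z+(I-P)G(v)
\end{equation}
has a unique solution $W(z)$ of norm at most $2\rho$, which is the limit of the Picard iteration started at zero.
The maps $W$ and $\Phi:=P\circ G\circ W$ have the following properties.
\begin{itemize}
\item[(r)] They are \underline{r}egular: both are real analytic in the interior of $Z$, the map $W$ has Lipschitz constant $2$, and $\Phi$ has a polynomial Lipschitz constant $\Lambda$.
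\item[(f)] Solutions correspond to \underline{f}ixed points: if $\Phi(z)=z$, then $W(z)$ solves \eqref{eq:E}. If $u$ solves \eqref{eq:E} and $\norm u\le R$, then $z:=PG(u)$ is a fixed point of norm at most $R_1$ and $u=W(z)$.
\item[(c)] $W(z)$ and $\Phi(z)$ are \underline{c}ounting elements, uniformly in dyadic $z\in Z$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $H_r:=(I-P)B_r$, $H:=(I-P)G$ and $y:=a+z$. Then $\norm y\le\rho$ and
\begin{equation}\label{eq:small}
\sum\nolimits_rr\norm{H_r}(2\rho)^{r-1}\le\tfrac14.
\end{equation}
On the ball of radius $2\rho$ the map $H$ therefore has Lipschitz constant $1/4$ and is bounded by $\rho/2$.
Banach's fixed point theorem provides $W$ and its Lipschitz constant, and one can take $\Lambda=2D^2\beta(2\rho)^{D-1}$.
Since $I-H'(v)$ is invertible on that ball, the analytic implicit function theorem completes the proof of (r).
For (f) note that \eqref{eq:high} coincides with \eqref{eq:E} when $z=PG(v)$.

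It remains to prove (c).
The Picard iterates are of no use here, because their degree grows exponentially.
We first truncate the space and then the degree.

Let $v:=W(z)$ and $m\ge k$. Since $(I-Q_m)P=0$,
\[ \norm{v-Q_mv}\le\norm{a-Q_ma}+D\beta(2\rho)^D2^{-\alpha m}. \]
Thus $v$ has a polynomial rate.
The maps $Q_mH_r$ also satisfy \eqref{eq:small}, so $\tilde v=Q_my+Q_mH(\tilde v)$ has a unique solution in the ball of radius $2\rho$.
From $v-\tilde v=(v-Q_mv)+Q_m(H(v)-H(\tilde v))$ we obtain
\begin{equation}\label{eq:trunc}
\norm{v-\tilde v}\le2\norm{v-Q_mv}.
\end{equation}

Define elements of $X_m$ by
\[ w_0:=Q_my,\qquad w_{j+1}:=\sum_{r=1}^D\ \sum_{j_1+\dots+j_r=j}Q_mH_r(w_{j_1},\dots,w_{j_r}). \]
The numbers $s_N:=\sum_{j\le N}2^j\norm{w_j}$ satisfy $s_0\le\rho$ and $s_{N+1}\le\rho+2\sum_r\norm{H_r}s_N^r$.
By \eqref{eq:small} and induction, $s_N\le2\rho$ for all $N$.
Hence $\sum_jw_j$ converges absolutely and has norm at most $2\rho$.
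By multilinearity it solves the equation for $\tilde v$. This shows
\begin{equation}\label{eq:tail}
\Big\|\tilde v-\sum\nolimits_{j\le N}w_j\Big\|\le2\rho\,2^{-N}.
\end{equation}

Now consider ordered rooted trees in which each inner node has between $1$ and $D$ children and each node has a label from $I_m$.
A leaf with label $i$ gets the weight $e^*_{m,i}(y)$.
An inner node with label $i$, whose children have the labels $i_1,\dots,i_r$, gets the weight
\[ e^*_{m,i}\big(H_r(e_{m,i_1},\dots,e_{m,i_r})\big). \]
All these weights form counting arrays.
The weight of a tree is the product of the weights of its nodes.
By induction on $j$, the number $e^*_{m,i}(w_j)$ is the total weight of all trees with $j$ inner nodes and root label $i$.
Such a tree has at most $Dj+1$ nodes, so it is described by a string of length polynomial in $j+m$.
By Lemma~\ref{lem:closure}\,(p) and (s) and by Lemma~\ref{lem:elements}, the $w_j$ are counting elements, uniformly in $j$, $m$ and $z$.

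By \eqref{eq:trunc} and \eqref{eq:tail}, polynomial values of $m$ and $N$ approximate $v$ to within $2^{-n}$.
So $v$ is a counting element, and so is $PG(v)$ by the remark after Lemma~\ref{lem:elements}.
\end{proof}

\subsection{Causal equations}

Let $X=C([0,1];Y)$.
We call $G$ \demph{causal} if $G(v)(0)=0$ for all $v$, and if for each $t$ the restriction of $G(v)$ to $[0,t]$ depends only on the restriction of $v$ to $[0,t]$.
In this case a low-mode operator with a short delay makes the fixed point equation triangular.

\begin{theorem}[Causal equations]\label{thm:causal}
Let $G$ be smoothing and causal, and let $R\ge1$ be polynomial.
Assume that for each instance \eqref{eq:E} has a solution $u$ with $\norm u\le R$.
Then the solution is unique, and the map from the instance to $u$ reduces to counting.
The number of queries to $\#$ needed to approximate one coordinate is bounded by a polynomial in $\beta$ and $R$.
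\end{theorem}

\begin{proof}
Let $k$ be even and $h:=2^{-k}$.
For $v\in X$ set $\bar v(t):=v(\max\{t-h,0\})$ and $Pv:=Q_k\bar v$.
Then $\norm P\le1$, and the coefficients of $Pv$ are coordinates of $v$.
As a function of time, $Q_{k/2}v$ has Lipschitz constant $2^{k/2+1}\norm v$. Therefore
\[ \norm{v-Pv}\le\norm{v-Q_kv}+\norm{v-\bar v}\le\norm{v-Q_kv}+2\norm{v-Q_{k/2}v}+2^{1-k/2}\norm v. \]
It follows that $\norm{(I-P)B_r}\le5\beta2^{-\alpha k/2}$.
So $P$ is a low-mode operator for some $k=O(\log(2\beta R))$, and Theorem~\ref{thm:reduction} applies.
Let $z^*:=PG(u)$.

If $v$ and $v'$ agree on $[0,ih]$, then $Pv$ and $Pv'$ agree on $[0,(i+1)h]$.
Suppose that $z,z'\in Z$ agree on $[0,ih]$.
Then so do all their Picard iterates for \eqref{eq:high}, and hence so do $W(z)$ and $W(z')$.
Thus $\Phi(z)$ and $\Phi(z')$ agree on $[0,(i+1)h]$.

Define $T_i\colon X_k\to X_k$ by $(T_iz)(t):=z(\min\{t,ih\})$. This operator has norm one.
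The functions $z_i:=T_iz^*$ have norm at most $R_1$ and agree with $z^*$ on $[0,ih]$.
Since $z^*(0)=0$ and $\Phi(z^*)=z^*$, they satisfy
\[ z_0=0,\qquad z_{i+1}=T_{i+1}\Phi(z_i),\qquad z_{1/h}=z^*. \]
This recursion determines $u=W(z^*)$.
Uniqueness follows, since $R$ can be increased to cover any second solution.

The reduction carries out the recursion with rounding.
Given $n$, set $\varepsilon:=2^{-n}(\Lambda+1)^{-1/h}$ and note that $\log(1/\varepsilon)$ is polynomial.
Start with $\tilde z_0:=0$.
Evaluate the counting array from (c) at $\tilde z_i$, once for each index in $I_k$, to obtain a dyadic $\tilde z_{i+1}$ within distance $\varepsilon$ of $T_{i+1}\Phi(\tilde z_i)$.
The coefficients are rounded to $\log_2(1/\varepsilon)+O(k+1)$ binary places, so their length does not grow with $i$.
By induction,
\[ \norm{\tilde z_i-z_i}\le(\Lambda+1)^i\varepsilon\le2^{-n}. \]
In particular each $\tilde z_i$ lies in $Z$.
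After $1/h$ rounds we have $\norm{u-W(\tilde z_{1/h})}\le2^{1-n}$.
One more evaluation yields a coordinate of $u$ of level $m$ with error $2^{O(m+1)-n}$.

Finally, $u-Q_mu=(I-Q_m)a+(I-Q_m)G(u)$ shows that $u$ has a polynomial rate.
Padding the answers accordingly produces a name of $u$.
\end{proof}

\subsection{Stationary equations}

Without causality the solution need not be unique, and the linearization at a solution may be singular.
A non-uniform statement is nevertheless possible.

\begin{theorem}[Stationary equations]\label{thm:dense}
In the non-uniform case, the solutions of \eqref{eq:E} that have a name in $\FP^{\SP}$ are dense in the set of all solutions.
In particular every isolated solution has such a name.
\end{theorem}

\begin{proof}
Let $u$ be a solution.
Apply Theorem~\ref{thm:reduction} with a constant $R\ge\norm u$ and $P=Q_k$, and identify $X_k$ with $\RR^N$.
Then $z^*:=PG(u)$ is an interior point of $Z$.
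The following argument is a version of Wilkie's desingularization \cite{Wil96}.

Let $\mathcal A$ be the ring of real analytic germs at $z^*$ that are, on some neighborhood of $z^*$, computable in polynomial time with a $\SP$ oracle.
By (r) and (c) it contains the components of $z-\Phi(z)$.
It contains the reciprocal of each member that does not vanish at $z^*$.
It is closed under partial derivatives, since a difference quotient with step $2^{-n}$ has error $O(2^{-n})$.

Choose $g_1,\dots,g_s\in\mathcal A$ that vanish at $z^*$ and have linearly independent gradients there, with $s\ge0$ maximal.
After renumbering the variables, the determinant of $\partial(g_1,\dots,g_s)/\partial(z_1,\dots,z_s)$ does not vanish at $z^*$.
Near $z^*$ the common zeros of the $g_i$ form an analytic manifold $\mathcal M$ with coordinates $z_{s+1},\dots,z_N$.
For $g\in\mathcal A$ and $l>s$ set
\[ \delta_lg:=\det\frac{\partial(g_1,\dots,g_s,g)}{\partial(z_1,\dots,z_s,z_l)}\Big/\det\frac{\partial(g_1,\dots,g_s)}{\partial(z_1,\dots,z_s)}\ \in\mathcal A. \]
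On $\mathcal M$ this is the derivative of $g|_{\mathcal M}$ with respect to $z_l$.
If $g(z^*)=0$, then $\delta_lg(z^*)=0$ by the maximality of $s$.
By induction all derivatives of $g|_{\mathcal M}$ then vanish at $z^*$, so $g$ vanishes on $\mathcal M$ near $z^*$.
In particular all points of $\mathcal M$ near $z^*$ are fixed points of $\Phi$.

The points of $\mathcal M$ with dyadic $z_{s+1},\dots,z_N$ come arbitrarily close to $z^*$.
Each such point $z$ near $z^*$ is a nondegenerate zero of $N$ functions from $\mathcal A$.
Newton's iteration, with a fixed rational starting point and a fixed rational approximation of the inverse Jacobian, converges to it geometrically.
So $z$ is computable in polynomial time with a $\SP$ oracle.
By (r) and (c) the same holds for the coordinates of the solution $W(z)$.
This solution has a polynomial rate and lies within $2\norm{z-z^*}$ of $u$.
\end{proof}

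\section{Finite elements}\label{sec:fem}

From now on $d\in\{2,3\}$.
Fix a connected open set $\Omega$ with Lipschitz boundary whose closure lies in $(0,1)^d$, and let $\delta(x)$ be the distance from $x$ to the complement of $\Omega$.
We assume that $\Omega$ is \demph{polynomial-time computable}.
By this we mean that a polynomial-time test, given a dyadic point $x$ and $k$, accepts if $\delta(x)\ge2^{1-k}$ and rejects if $\delta(x)\le2^{-k}$.
Rational polytopes and balls are examples.
Functions on $\Omega$ are extended by zero to $\TT^d$.

\subsection{Tame operators}

To iterate an operator we need control over the rates of the iterates.
The Sobolev space $H^{1/4}$ provides it.
We use three standard facts about this space.
First,
\begin{equation}\label{eq:quarter}
\norm{x-Q_mx}_2\le C2^{-m/4}\norm x_{H^{1/4}}.
\end{equation}
Second, multiplication by the indicator function of a dyadic cube has norm at most $C$ on $H^{1/4}$. In particular $\norm{e_{m,i}}_{H^{1/4}}\le C$.
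Third, extension by zero is bounded from $H^{1/4}(\Omega)$ to $H^{1/4}$.

\begin{definition}
A linear operator $T$ on $L^2$ is \demph{tame} if its norms on $L^2$ and on $H^{1/4}$ are at most $2^{\poly}$ and $\langle Te_{m,j},e_{m,i}\rangle$ is a counting array.
\end{definition}

\begin{lemma}[Tame operators]\label{lem:tame}
Tame operators send counting elements to counting elements.
The sum and the product of two tame operators are tame.
If $T$ is tame, then so is $T^N$, uniformly in $N$.
\end{lemma}

\begin{proof}
Let each of $T_1,\dots,T_N$ be one of two tame operators, whose norms on both spaces are at most $2^q$ with $q\ge0$.
Start from $x_0=\tilde x_0=e_{l,j}$, let $m\ge l$, and set $x_i:=T_ix_{i-1}$ and $\tilde x_i:=Q_mT_i\tilde x_{i-1}$. Then
\[ x_i-\tilde x_i=(I-Q_m)x_i+Q_mT_i(x_{i-1}-\tilde x_{i-1}). \]
Since $\norm{x_i}_{H^{1/4}}\le C2^{qi}$, estimate \eqref{eq:quarter} gives $\norm{x_N-\tilde x_N}_2\le CN2^{qN-m/4}$.
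This is at most $2^{-n}$ for a polynomial $m$.
A coefficient of $\tilde x_N$ is a sum, over sequences of $N$ indices from $I_m$, of products of $N$ matrix entries and a coordinate of $x_0$.
So $x_N$ is a counting element by Lemmas~\ref{lem:closure} and~\ref{lem:elements}.
This proves the statements about products and powers.
The case $N=1$ and the remark after Lemma~\ref{lem:elements} prove the first statement.
The statement about sums is clear.
\end{proof}

The next lemma will turn resolvents into semigroups.
Define $\gamma(s):=s^{-1}e^{1-1/s}$ for $s\in(0,1]$ and $\gamma(0):=0$.
Note that $\gamma(s)s=e^{-t\lambda}$ for $s=(1+t\lambda)^{-1}$.

\begin{lemma}\label{lem:gamma}
Let $T$ be tame and self-adjoint with spectrum in $[0,1]$.
Then $\gamma(T)$ sends counting elements to counting elements.
\end{lemma}

\begin{proof}
On the complex disc of radius $s/2$ around $s$, the function $\gamma$ is bounded by $(2e/s)e^{-2/(3s)}$.
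Cauchy's estimate gives $|\gamma^{(j)}|\le C^{j+1}j!^2$ on $[0,1]$.
By Jackson's theorem, with $j$ a small multiple of $\sqrt N$, the interpolant of $\gamma$ in $N$ Chebyshev points has error at most $C2^{-\sqrt N/C}$.
Its coefficients are polynomial-time computable.
Take $N=O(n^2)$ and apply the spectral theorem and Lemmas~\ref{lem:tame} and~\ref{lem:elements}.
\end{proof}

\subsection{The multilevel method}

Let $\sigma\ge0$ be a real number that is polynomial-time computable from the instance.
It may be exponentially large, which is needed for exponentially short times.
Set
\[ J_\sigma v:=(\sigma v,\nabla v), \]
and let $\Pi_\sigma$ be the orthogonal projection of $L^2$ onto $J_\sigma H^1_0(\Omega)$.
Thus $\Pi_\sigma(f,F)=J_\sigma u$, where $u\in H_0^1(\Omega)$ solves $\sigma^2u-\Delta u=\sigma f-\dv F$.
For vector-valued functions, $\Pi_\sigma$ acts on each component separately.

\begin{theorem}[Finite elements]\label{thm:fem}
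The projection $\Pi_\sigma$ is tame. Its norm on $L^3$ is at most $2^{\poly}$.
\end{theorem}

The norm bounds come from the following result.

\begin{theorem}[Jerison and Kenig {\cite[Theorem 0.5]{JK95}}]\label{thm:jk}
On a bounded Lipschitz domain, the inverse of the Dirichlet Laplacian is bounded from $H^{-3/4}(\Omega)$ to $H^{5/4}(\Omega)$ and from $W^{-1,3}(\Omega)$ to $W^{1,3}(\Omega)$.
\end{theorem}

We now define the finite element spaces.
Let $h_j:=4^{-j}$, and let $\phi_{j,x}$ be the multilinear hat function at the node $x$ of the grid of width $h_j$.
For $j\ge1$ let $\mathcal G_j$ be the set of nodes that the test for $\Omega$ accepts with $2^{-k}=4h_j$.
So $x\in\mathcal G_j$ implies $\delta(x)>4h_j$, and $\delta(x)\ge8h_j$ implies $x\in\mathcal G_j$.
Let $U_j$ be the span of the $\phi_{j,x}$ with $x\in\mathcal G_j$, and let $U_0:=\{0\}$.
On the support of such a hat function we have $\delta>2h_j=8h_{j+1}$. Hence
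\[ U_j\subseteq U_{j+1}\subseteq H^1_0(\Omega). \]

\begin{lemma}[Approximation]\label{lem:approx}
For $v\in H_0^1(\Omega)$ and all $j$,
\[ \dist_{L^2}(v,U_j)\le Ch_j\norm{\nabla v}_2\qquad\text{and}\qquad\dist_{H^1}(v,U_j)\le Ch_j^{1/12}\norm v_{H^{5/4}}. \]
\end{lemma}

\begin{proof}
The case $j=0$ follows from Friedrichs' inequality. Let $j\ge1$ and $h:=h_j$.
Let $v_x$ be the mean of $v$ over the cube of side $h$ centered at $x$, and let $w:=\sum_xv_x\phi_{j,x}$, summed over all nodes on the torus.
This quasi-interpolation is local and reproduces affine functions. It therefore satisfies the standard estimates
\[ \norm{v-w}_2\le Ch\norm{\nabla v}_2,\qquad\norm{v-w}_{H^1}\le Ch^{1/4}\norm v_{H^{5/4}}, \]
the second by interpolation between $H^1$ and $H^2$.

Let $w'$ be the part of the sum with $x\notin\mathcal G_j$, so that $w-w'\in U_j$.
It depends only on the values of $v$ on the set where $\delta<9h$.
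The inverse inequality and Friedrichs' inequality along the Lipschitz boundary give
\[ \norm{w'}_2+h\norm{\nabla w'}_2\le C\norm v_{L^2(\{\delta<9h\})}\le Ch\norm{\nabla v}_{L^2(\{0<\delta<Ch\})}. \]
This proves the first claim.
The last strip has measure at most $Ch$, and $H^{1/4}$ embeds into $L^{12/5}$ for $d\le3$.
By H\"older's inequality the last norm is at most $Ch^{1/12}\norm v_{H^{5/4}}$, which proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fem}]
Let $\Pi_\sigma(f,F)=J_\sigma u$.
Then $-\Delta u=(\sigma f-\sigma^2u)-\dv F$, and the bracket has $L^2$-norm at most $2\sigma\norm{(f,F)}_2$.
Since $L^2(\Omega)$ embeds into both $H^{-3/4}(\Omega)$ and $W^{-1,3}(\Omega)$, Theorem~\ref{thm:jk} bounds $\Pi_\sigma$ by $C(1+\sigma)^2$ on $H^{1/4}$ and on $L^3$.

It remains to treat $\langle\Pi_\sigma e,e'\rangle$ for basis vectors $e,e'$.
Let $\Pi_{\sigma,L}$ be the Galerkin projection, that is, the orthogonal projection onto $J_\sigma U_L$.
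By the above and Lemma~\ref{lem:approx},
\[ \norm{\Pi_\sigma e-\Pi_{\sigma,L}e}_2=\dist(\Pi_\sigma e,J_\sigma U_L)\le C(1+\sigma)^2h_L^{1/12}. \]
A polynomial $L$ makes this smaller than $2^{-n}$.
So it suffices to show that $\langle\Pi_{\sigma,L}e,e'\rangle$ is a counting array, uniformly in $L$.

We use the hat functions of all levels at once, as in \cite{BPX90}.
For $\lambda=(j,x)$ with $1\le j\le L$ and $x\in\mathcal G_j$ set
\[ \psi_\lambda:=\frac{h_j^{-d/2}}{\sigma+h_j^{-1}}\,J_\sigma\phi_{j,x},\qquad Ec:=\sum\nolimits_\lambda c_\lambda\psi_\lambda,\qquad M:=EE^*. \]
If $v\in U_j$, then $J_\sigma v=Ec$ for a unique vector $c$ supported on level $j$.
Its Euclidean norm $|c|$ is comparable to $(\sigma+h_j^{-1})\norm v_2$, and the inverse inequality gives $\norm{Ec}_2\le C|c|$.
Summing over the levels shows $\norm E\le C\sqrt L$.

Conversely, let $v\in U_L$ and let $v_j$ be its $L^2$-projection onto $U_j$.
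By Lemma~\ref{lem:approx},
\[ \norm{v_j-v_{j-1}}_2\le\norm{v-v_{j-1}}_2\le\min\{\norm v_2,\,Ch_j\norm{\nabla v}_2\}. \]
Hence $(\sigma+h_j^{-1})\norm{v_j-v_{j-1}}_2\le C\norm y_2$ for $y:=J_\sigma v$.
Since $v=\sum_{j=1}^L(v_j-v_{j-1})$, we have $y=Ec$ with $|c|\le C\sqrt L\norm y_2$.
It follows that
\[ \norm y_2^2=c\cdot E^*y\le C\sqrt L\,\norm y_2\,|E^*y|. \]
Thus the self-adjoint operator $M$ has range $J_\sigma U_L$, and its nonzero eigenvalues lie in $[1/\kappa,\kappa]$ for an integer $\kappa=O(L)$.
Consequently
\[ \big\|\Pi_{\sigma,L}-\big(I-(I-M/\kappa)^N\big)\big\|\le(1-\kappa^{-2})^N, \]
which is at most $2^{-n}$ for $N=n\kappa^2$.

By the binomial theorem it is enough to consider, for $1\le r\le N$, the numbers
\[ \langle M^re,e'\rangle=\sum_{\lambda_1,\dots,\lambda_r}\langle e,\psi_{\lambda_1}\rangle\langle\psi_{\lambda_1},\psi_{\lambda_2}\rangle\cdots\langle\psi_{\lambda_r},e'\rangle. \]
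Each index has $O(L)$ bits, and its validity is decided by the test for $\Omega$.
Each factor is polynomial-time computable, as it is made up of integrals of polynomials over a bounded number of boxes.
Lemma~\ref{lem:closure} completes the proof.
\end{proof}

\subsection{Variable coefficients}

\begin{theorem}[Lax--Milgram by counting]\label{thm:lm}
Let $x$ and the matrix-valued function $A$ be counting elements of $L^2$, and let $R\ge1$ be polynomial.
Assume that $A$ has operator norm at most one almost everywhere and that $\langle Ay,y\rangle\ge\norm y_2^2/R$ for all $y\in J_\sigma H^1_0(\Omega)$.
Let $u\in H^1_0(\Omega)$ solve
\[ \langle AJ_\sigma u,J_\sigma v\rangle=\langle x,J_\sigma v\rangle\qquad\text{for all }v\in H^1_0(\Omega). \]
Then $J_\sigma u$ is a counting element.
In particular the map $(A,x,R)\mapsto J_\sigma u$, with $R$ in unary, reduces to counting.
\end{theorem}

For $\sigma=1$ this covers coercive second-order equations and systems in divergence form, with terms of lower order and without any symmetry.

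\begin{proof}
Write $\Pi:=\Pi_\sigma$ and $T:=\Pi-\Pi A\Pi/R$.
For $y$ in the range of $\Pi$ we have $\norm{Ty}_2^2\le(1-2R^{-2}+R^{-2})\norm y_2^2$, so $\norm T^2\le1-R^{-2}$.
The equation reads $J_\sigma u=TJ_\sigma u+\Pi x/R$. Thus
\[ J_\sigma u=R^{-1}\sum\nolimits_{j\ge0}T^j\Pi x, \]
and polynomially many terms suffice for precision $2^{-n}$.
We may also replace $x$ by $Q_lx$ with $l$ polynomial, so assume $\norm x_3\le2^{\poly}$.

Define $T_m$ like $T$, with $Q_mA$ in place of $A$.
Multiplication by the step function $Q_mA$ is tame, uniformly in $m$.
So the $T_m^j\Pi x$ are uniformly counting elements by Lemma~\ref{lem:tame} and Theorem~\ref{thm:fem}.
Since $\norm{T_m}\le2$ on $L^2$, a telescoping sum and H\"older's inequality give
\[ \norm{(T^j-T_m^j)\Pi x}_2\le\sum\nolimits_{i<j}2^{j-1-i}\,\norm{A-Q_mA}_6\,\norm{T^i\Pi x}_3. \]
The $L^3$-norms are at most $2^{\poly}$, independently of $m$, by Theorem~\ref{thm:fem}.
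Since $A$ is bounded, $\norm{A-Q_mA}_6\le C\norm{A-Q_mA}_2^{1/3}$.
So a polynomial $m$ makes the error smaller than $2^{-n}$.
\end{proof}

Call $t>0$ a \demph{feasible time} if both $t$ and $1/t$ are polynomial-time computable from the instance.
Every positive dyadic number is feasible, uniformly.

\begin{corollary}[Diffusion]\label{cor:heat}
Let $u_0$ and the symmetric $d\times d$ matrix function $A$ be counting elements of $L^2$, with $1/R\le A\le1$ almost everywhere and $R$ polynomial.
Let $u$ solve $\partial_tu=\dv(A\nabla u)$ in $\Omega$ with zero boundary values and $u(0)=u_0|_\Omega$.
Then $u(t)$ is a counting element for feasible $t$.
\end{corollary}

\begin{proof}
Let $Tf\in H_0^1(\Omega)$ be the solution $v$ of $v-t\dv(A\nabla v)=f$.
Theorem~\ref{thm:lm}, with $\sigma=t^{-1/2}$, the matrix $\operatorname{diag}(1,A)$ and $x=(\sigma f,0)$, shows that $T$ preserves counting elements.
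As a map from $L^2$ to $H^1$ it has norm at most $2^{\poly}$, so it is tame.
It is self-adjoint with spectrum in $[0,1]$, and $u(t)=\gamma(T)Tu_0$.
Apply Lemma~\ref{lem:gamma}.
\end{proof}

\subsection{The Stokes operator}

For the rest of the paper we also admit $\Omega=\TT^d$, with $H^1_0(\Omega):=H^1$.
Let
\[ V:=\{v\in H_0^1(\Omega)^d\mid\dv v=0\}. \]
The \demph{Stokes operator} $\St$ is the self-adjoint operator on the $L^2$-closure of $V$ that belongs to the form $\langle\nabla v,\nabla w\rangle$ on $V$.
A pair $x=(f,F)\in L^2$ of a vector field and a matrix field acts on $V$ by $v\mapsto\langle f,v\rangle+\langle F,\nabla v\rangle$.
In this sense $\Res_tx:=(1+t\St)^{-1}x$ and $e^{-t\St}x$ are elements of $V$ for $t>0$, and
\begin{equation}\label{eq:half}
\norm{(1+\St)^{-1/2}x}_2\le\norm x_2,\qquad\norm{(1+\St)^{1/2}v}_2=\norm v_{H^1}\quad\text{for }v\in V.
\end{equation}

We impose the boundary condition and the divergence condition alternately.
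The following result makes this converge at a speed that does not depend on $t$.
It was used for a similar purpose in \cite{MSW13}.

\begin{theorem}[Bogovskii's operator, \cite{GHH06}]\label{thm:bog}
Let $\Omega$ be a bounded connected Lipschitz domain and let $g\in L^2(\Omega)$ have mean zero.
Then there is a $w\in H^1_0(\Omega)^d$ with
\[ \dv w=g,\qquad\norm{\nabla w}_2\le C\norm g_2\qquad\text{and}\qquad\norm w_2\le C\norm g_{H^1(\Omega)^*}. \]
\end{theorem}

\begin{theorem}[Stokes]\label{thm:stokes}
If $x$ is a counting element of $L^2$ and $t$ is feasible, then $\Res_tx$ and $e^{-t\St}x$ are counting elements of $L^2$.
\end{theorem}

\begin{proof}
Let $\sigma:=t^{-1/2}$ and consider the closed subspaces
\[ Y_1:=J_\sigma H_0^1(\Omega)^d,\qquad Y_2:=J_\sigma\{v\in H^1\mid\dv v=0\},\qquad Y_0:=Y_1\cap Y_2=J_\sigma V \]
of $L^2$, with orthogonal projections $P_1$, $P_2$ and $P_0$.
We first show that $P_0$ preserves counting elements.

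The projection $P_2$ is a Fourier multiplier.
Its symbol at $\xi\in\ZZ^d$ is the orthogonal projection onto $\{(\sigma c,2\pi i\,c\otimes\xi)\mid c\in\mathbb C^d,\ c\cdot\xi=0\}$, which is polynomial-time computable.
So $P_2$ has norm one on $L^2$ and $H^{1/4}$.
Parseval's identity writes its matrix entries as sums over $\xi$ of polynomial-time computable terms.
The terms with $|\xi|>2^l$ contribute at most $C2^{-l/2}$, because the basis vectors are bounded in $H^{1/4}$.
Hence $P_2$ is tame.
On the torus $P_0=P_2$, and nothing more is needed.

On a Lipschitz domain $P_1=\Pi_\sigma$ is tame by Theorem~\ref{thm:fem}.
Let $v\in H^1_0(\Omega)^d$, let $v'\in H^1$ be divergence-free, and set $g:=\dv v$.
Then $g$ has mean zero on $\Omega$ and $\norm g_2\le C\norm{\nabla(v-v')}_2$.
Each $q\in H^1(\Omega)$ has an extension $\tilde q$ to the torus with $\norm{\tilde q}_{H^1}\le C\norm q_{H^1(\Omega)}$, and
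\[ \int_\Omega gq=-\langle v,\nabla\tilde q\rangle=-\langle v-v',\nabla\tilde q\rangle. \]
So $\norm g_{H^1(\Omega)^*}\le C\norm{v-v'}_2$.
The field $w$ from Theorem~\ref{thm:bog} thus satisfies $v-w\in V$ and $\norm{J_\sigma w}_2\le C\norm{J_\sigma(v-v')}_2$.
In other words, there is a constant $C_0\ge1$, independent of $\sigma$, with
\[ \dist(y,Y_0)\le C_0\dist(y,Y_2)\qquad\text{for all }y\in Y_1. \]
If $y\in Y_1$ is orthogonal to $Y_0$, this gives $\norm{P_2y}_2^2\le(1-C_0^{-2})\norm y_2^2$.
Moreover $P_1P_2y$ again lies in $Y_1$ and is orthogonal to $Y_0$. Hence
\[ \norm{(P_1P_2)^NP_1-P_0}\le(1-C_0^{-2})^{N/2}. \]
By Lemmas~\ref{lem:tame} and~\ref{lem:elements}, $P_0$ preserves counting elements.

Multiplying the weak equation for $\Res_t(f,F)$ by $\sigma^2$ shows that
\[ J_\sigma\Res_t(f,F)=P_0(\sigma f,\sigma^2F). \]
So $\Res_tx$ is a counting element.
The operator $Tf:=\Res_t(f,0)$ has norm at most $1+\sigma$ as a map from $L^2$ to $H^1$, and is therefore tame.
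It is self-adjoint with spectrum in $[0,1]$, and $e^{-t\St}x=\gamma(T)\Res_tx$.
Lemma~\ref{lem:gamma} completes the proof.
\end{proof}

\section{The Navier--Stokes equations}\label{sec:ns}

Let $X:=C([0,1];L^4)$.
Given $\nu>0$, $u_0\in V$ and $f\in C([0,1];L^2)$, a \demph{regular solution} of \eqref{eq:ns} is a function $u\in X\cap L^2(0,1;V)$ with $u(0)=u_0$ and
\[ \frac{d}{dt}\langle u,v\rangle+\nu\langle\nabla u,\nabla v\rangle=\langle f,v\rangle+\langle u\otimes u,\nabla v\rangle\qquad\text{for all }v\in V. \]
This is a Prodi--Serrin class, and it contains all strong solutions $u\in C([0,1];V)$.
In two dimensions a regular solution always exists, and in three dimensions it exists up to the first singular time. See \cite{Soh01} for the existence theory.
A time interval $[0,T]$ is reduced to $[0,1]$ by passing to $Tu(Tt)$ and the viscosity $T\nu$.

\begin{definition}
The operator $\NS_\Omega$ takes a tuple $(\nu,u_0,f,R)$ such that
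\[ 1/R\le\nu\le R,\qquad u_0\in V,\qquad\norm{u_0}_{H^1}\le2^R, \]
and such that \eqref{eq:ns} has a regular solution with $\sup_t\norm{u(t)}_4\le R$.
It returns $u\in X$.
The input consists of names of $\nu\in\RR$, of $u_0\in L^2$ and of $f\in C([0,1];L^2)$, together with the integer $R$ in unary.
\end{definition}

\begin{theorem}[Navier--Stokes is equivalent to counting]\label{thm:ns}
Let $d\in\{2,3\}$, and let $\Omega$ be $\TT^d$ or a polynomial-time computable Lipschitz domain as in Section~\ref{sec:fem}.
Then $\NS_\Omega$ is equivalent to counting.
The reduction to counting remains valid if $u_0$ and $f$ are merely counting elements.
For each output value it makes a number of queries to $\#$ that is polynomial in $R$ and independent of the precision.
\end{theorem}

The proof is given in the next two subsections.
For fixed data $R$ is a constant, and the theorem takes the following form.

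\begin{corollary}
Let $\nu$, $u_0\in V$ and $f$ be polynomial-time computable, either through their names or as continuous functions in the sense of \cite{Ko91}.
If a regular solution exists, then it has a name in $\FP^{\SP}$.
All such solutions have polynomial-time computable names if and only if $\FP=\SP$.
\end{corollary}

Wherever the solution is H\"older continuous, its point values are approximated to within $2^{-n}$ by averages over cubes of side $2^{-O(n)}$.
So the upper bound applies to these point values too.

There is a counterpart for steady flows.
It needs neither stability nor uniqueness.

\begin{corollary}[Steady flows]
Let $\nu>0$ and $f\in L^2$ be polynomial-time computable.
The stationary solutions $u\in V$ of \eqref{eq:ns} that have an $L^4$-name in $\FP^{\SP}$ are $L^4$-dense in the set of all stationary solutions.
On a Lipschitz domain there is at least one of them.
\end{corollary}

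\begin{proof}
The stationary equation is equivalent to $u=\Res_1(u+f/\nu,\,u\otimes u/\nu)$ in $L^4$.
The operator $\Res_1$ is bounded from $L^2$ to $H^1$.
The Sobolev--Poincar\'e inequality on each dyadic cube gives
\begin{equation}\label{eq:sp}
\norm{w-Q_mw}_4\le C2^{-m/4}\norm w_{H^1}.
\end{equation}
Together with Theorem~\ref{thm:stokes} this shows that the equation has the form \eqref{eq:E} with a smoothing $G$.
Apply Theorem~\ref{thm:dense}.
On a bounded domain a stationary solution exists by Leray's theorem \cite{Soh01}.
\end{proof}

\subsection{Proof of the upper bound}

Write $K(\tau):=e^{-\nu\tau\St}$, and define for $x\in C([0,1];L^2)$
\[ (\Du x)(t):=\int_0^tK(t-s)x(s)\,ds. \]

\begin{lemma}[Duhamel's operator]\label{lem:duhamel}
As a map into $X$, the operator $\Du$ satisfies
\[ \norm\Du\le CR\qquad\text{and}\qquad\norm{(I-Q_m)\Du}\le CR2^{-m/8}. \]
It sends counting elements to counting elements.
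\end{lemma}

\begin{proof}
Let $0<\tau\le1$.
By \eqref{eq:half} and the spectral theorem, $K(\tau)$ and $\tau K'(\tau)$ have norm at most $C(R/\tau)^{1/2}$ from $L^2$ to $L^2$, and at most $CR/\tau$ from $L^2$ to $H^1$.
Ladyzhenskaya's inequality $\norm w_4\le C\norm w_2^{1/4}\norm w_{H^1}^{3/4}$ gives, for the norms from $L^2$ to $L^4$,
\begin{equation}\label{eq:kernel}
\norm{K(\tau)}\le CR\tau^{-7/8},\qquad\norm{K'(\tau)}\le CR\tau^{-15/8}.
\end{equation}
The first bound is integrable, so $\norm\Du\le CR$.
By \eqref{eq:sp} and \eqref{eq:kernel}, the spatial projections satisfy
\[ \norm{(I-Q_m)K(\tau)}\le CR\min\{\tau^{-7/8},2^{-m/4}\tau^{-1}\}\le CR2^{-m/8}\tau^{-15/16}, \]
which is integrable as well.
For $\norm x\le1$, an increment in time is bounded by
\[ \norm{\Du x(t+h)-\Du x(t)}_4\le CR\Big(\int_0^h\tau^{-7/8}d\tau+\int_0^1\min\{\tau^{-7/8},h\tau^{-15/8}\}\,d\tau\Big)\le CRh^{1/8}. \]
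The last two estimates, with $h=2^{-m}$, prove the bound on $(I-Q_m)\Du$.

Let $x$ be a counting element. Then $\Du x$ has a polynomial rate by what was just shown.
A coordinate of $\Du x$ is an average of $\int_0^tK(\tau)x(t-\tau)\,d\tau$ over a dyadic cube, where $t$ is dyadic.
We approximate this integral in $L^4$ in three steps, each with error $2^{-n}$.
First replace $x$ by $Q_lx$ with $l$ polynomial.
Next drop the range $\tau<\eta$, where $\eta=2^{-\poly}$ is chosen according to \eqref{eq:kernel}.
The remaining integrand has Lipschitz constant $2^{\poly}$, again by \eqref{eq:kernel}.
So we may finally replace the integral by a Riemann sum on a dyadic grid of width $2^{-\poly}$.
At the grid points, $\nu\tau$ is feasible and $(Q_lx)(t-\tau)$ is a counting element, uniformly.
By Theorem~\ref{thm:stokes} and Lemma~\ref{lem:closure}, the coordinates of $\Du x$ form a counting array.
\end{proof}

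\begin{proof}[Proof that $\NS_\Omega$ reduces to counting]
For $u\in X$ the pair $(f,u\otimes u)$ belongs to $C([0,1];L^2)$.
By the linear theory of the Stokes system, $u$ is a regular solution if and only if
\[ u=a+B(u,u),\qquad a:=K(\cdot)u_0+\Du(f,0),\qquad B(v,w):=\Du(0,v\otimes w). \]
We have $\norm{v\otimes w}_2\le\norm v_4\norm w_4$, and tensor products of two basis vectors of $X$ are uniformly counting elements.
So by Lemma~\ref{lem:duhamel} the map $G(v):=B(v,v)$ is smoothing, with $\alpha=1/8$ and $\beta=CR$.
It is evidently causal.

The same lemma shows that $\Du(f,0)$ is a counting element.
The coordinates of $K(\cdot)u_0$ form a counting array, by Theorem~\ref{thm:stokes} at positive times and by assumption at time zero.
The spectral theorem gives
\[ \norm{K(t)u_0}_{H^1}\le2^R\qquad\text{and}\qquad\norm{K(t+h)u_0-K(t)u_0}_2\le(\nu h)^{1/2}2^R. \]
With \eqref{eq:sp} and Ladyzhenskaya's inequality, these bounds provide a polynomial rate in $X$.
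Hence $a$ is a counting element.
Theorem~\ref{thm:causal} yields the reduction and the bound on the number of queries.
\end{proof}

\subsection{Lower bounds}

For short times the fluid integrates the force.
This allows an adaptation of Friedman's construction for integrals \cite{Fri84}.

\begin{proof}[Proof that counting reduces to $\NS_\Omega$]
Fix a nonzero divergence-free $C^2$ field $w$ with compact support in $\Omega$ that is piecewise polynomial on a dyadic grid, with rational coefficients.
The curl of a suitable spline will do.
Fix a coordinate functional $e^*$ of $L^4$ with $e^*(w)\ne0$.

Let $\psi$ be a predicate.
For $n\ge1$ divide $[2^{-3n-1},2^{-3n}]$ into $2^{2n}$ intervals of length $\ell_n:=2^{-5n-1}$, indexed lexicographically by $(\str a,\str b)\in\Sigma^n\times\Sigma^n$.
Let $g\colon[0,1]\to\RR$ consist of a tent with slopes $\pm1$ on each interval with $\psi(\str a,\str b)=1$, and let it vanish elsewhere.
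Its primitive $\Gamma(t):=\int_0^tg$ increases by exactly
\[ (\#\psi)(\str a)\cdot\ell_n^2/4 \]
over the block of intervals that belong to $\str a$.
Moreover $\Gamma(t)\le2^{-3n}\ell_n$ for $t\le2^{-3n}$.

Take $\nu:=1$, $u_0:=0$ and $f(t):=g(t)w$.
A name of $f$ is polynomial-time computable from $\psi$.
If $w$ is scaled to be small enough, independently of $\psi$, then $u\mapsto\Du(f,u\otimes u)$ is a contraction on a small ball of $X$.
So there is a regular solution, and $R=1$ is a valid bound.

The difference $z:=u-\Gamma w$ is a weak solution of
\[ \partial_tz-\Delta z+(u\cdot\nabla)z+\Gamma(z\cdot\nabla)w+\nabla p=\Gamma\Delta w-\Gamma^2(w\cdot\nabla)w,\qquad z(0)=0. \]
Since $\partial_tz\in L^2(0,1;V^*)$, we may test with $z$.
This gives $\frac d{dt}\norm z_2^2\le C\Gamma\cdot(\norm z_2^2+\norm z_2)$.
By Gronwall's lemma, for $t\le2^{-3n}$,
\[ \norm{z(t)}_2\le Ct\,\Gamma(t)\le C2^{-6n}\ell_n\le C2^{-n}\ell_n^2. \]
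Thus $e^*(u(t))/e^*(w)$ differs from $\Gamma(t)$ by at most $C2^{-n}\ell_n^2$.
For $n=|\str a|$ above a fixed threshold, the values at the two ends of the block determine $(\#\psi)(\str a)$ by rounding.
They are needed to $O(n)$ digits.
Shorter strings are handled by exhaustive search.
This completes the proof of Theorem~\ref{thm:ns}.
\end{proof}

It matters that $R$ is written in unary.
An exponentially fast flow has the time to carry out a computation in polynomial space.

\begin{theorem}[Reynolds numbers in binary]\label{thm:pspace}
On $\TT^3$ there are a viscosity $\nu$, a polynomial-time computable $u_0$ and a coordinate functional $e^*$ with the following property.
For each language $\mathcal L\in\PSPACE$ there are forces $f_{\str a}$, with names computable in polynomial time uniformly in $\str a$, for which \eqref{eq:ns} has regular solutions $u_{\str a}$ of norm $2^{\poly(|\str a|)}$ and
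\[ e^*(u_{\str a}(1))\le\tfrac13\ \text{ if }\str a\in\mathcal L,\qquad e^*(u_{\str a}(1))\ge\tfrac23\ \text{ if }\str a\notin\mathcal L. \]
Hence $\NS_{\TT^3}$ with $R$ in binary does not reduce to counting, unless $\mathcal P^{\SP}=\PSPACE$.
\end{theorem}

\begin{proof}
We use Barrington's theorem \cite{Bar89} in the form given by Cai and Furst \cite{CF91}.
It provides a polynomial $q$ and permutations $\pi_i\in S_5$ for $0\le i<N:=2^{q(|\str a|)}$, computable in polynomial time from $\str a$ and the binary numeral $i$.
Their composition $\pi_{N-1}\circ\dots\circ\pi_0$ is a $5$-cycle if $\str a\in\mathcal L$, and the identity otherwise.

Fix five distinct dyadic points $c_1,\dots,c_5$ in the open unit square.
For each $\pi\in S_5$ fix paths $c_j^\pi\colon[0,1]\to(0,1)^2$ from $c_j$ to $c_{\pi(j)}$ that are constant near $t=0$ and $t=1$ and are pairwise distinct at every time.
Let $\chi$ be a bump function around the origin whose five translates by the $c_j^\pi(t)$ always have disjoint supports inside the square.
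Let $b$ be a second bump function, with $0\le b\le1$, with $b=1$ near the origin, and with $\chi=1$ near the support of $b$.
We choose the paths and the bump functions to be (tensor product) $C^4$ splines with rational data.
With $\nabla^\perp=(-\partial_2,\partial_1)$, the field
\[ v_\pi(t,x):=\nabla^\perp\sum\nolimits_j\chi\big(x-c^\pi_j(t)\big)\det\big(x-c_j^\pi(t),\,\dot c_j^\pi(t)\big) \]
is divergence-free.
It equals $\dot c_j^\pi(t)$ on the support of $b(\cdot-c_j^\pi(t))$.

Set $v(t):=Nv_{\pi_i}(Nt-i)$ for $i\le Nt\le i+1$, and let $\theta$ be the solution on $\TT^2$ of
\[ \partial_t\theta+v\cdot\nabla\theta=\nu\Delta\theta,\qquad\theta(0)=b(\cdot-c_1). \]
Regarded as a field that does not depend on $x_3$, the function $u_{\str a}:=(v,\theta)$ solves \eqref{eq:ns} with zero pressure and
\[ u_0:=(0,0,b(\cdot-c_1)),\qquad f_{\str a}:=(\partial_tv+(v\cdot\nabla)v-\nu\Delta v,\ 0). \]
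The solution is bounded by $CN$.
The force has Lipschitz constant $CN^3$, and at each time it is an explicit spline that depends on a single $\pi_i$.
So it has a polynomial-time computable name.

Without diffusion, the initial bump would be translated rigidly.
It would equal $\bar\theta(t)=b(\cdot-c(t))$ for a path $c$ that ends at the point with index $(\pi_{N-1}\circ\dots\circ\pi_0)(1)$.
The difference $\theta-\bar\theta$ solves the equation for $\theta$ with the source $\nu\Delta\bar\theta$ and initial value zero.
By the maximum principle $|\theta-\bar\theta|\le\nu\norm{\Delta b}_\infty$.
Fix a dyadic $\nu$ for which this is at most $1/3$.
Let $e^*$ be the average of the third component over a small dyadic cube above $c_1$.
On this cube $\bar\theta(1)$ equals $0$ if $\str a\in\mathcal L$, and $1$ otherwise.
\end{proof}

\section{Conclusion}

Regular solutions of the Navier--Stokes equations have the same complexity as integrals, and coercive elliptic problems with measurable coefficients are no harder.
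Unless $\mathcal P^{\SP}=\PSPACE$, both are easier than a scalar ordinary differential equation with a Lipschitz continuous right-hand side.
Two features are responsible.
The nonlinearity is a polynomial, and only polynomially many modes escape the contraction that viscosity provides.

The results classify problems and do not give practical algorithms.
The exponents of $R$ in the proof are large, and we made no attempt to reduce them.
The bound $R$ is a promise about the solution, so nothing is claimed about global regularity in three dimensions.
The domain is fixed, and only the velocity is computed.

Some questions remain open.
For $R$ in binary we have a lower bound on the three-dimensional torus but no matching upper bound.
Theorem~\ref{thm:dense} is non-uniform, and finding the low modes of a steady flow uniformly is a search problem whose complexity we do not know.
Finally, the nonlinearity of a quasilinear equation is not smoothing in the sense of Definition~\ref{def:smoothing}.
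It would be interesting to know whether counting suffices for the minimal surface equation or the Monge--Amp\`ere equation.

\end{document}
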